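\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\begin{document}
\title{Deforming free line arrangements}
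\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22; Secondary 14N20, 14J60, 37F10}

\keywords{free arrangements, Terao's conjecture, logarithmic vector fields,
lattice isotopy, multiarrangements, quadratic differentials}

\begin{abstract}
Let $\cala$ be an arrangement of lines in the complex projective plane that is
free with exponents $(1,d_1,d_2)$, where $d_1\leq d_2$. We prove that if some
line of $\cala$ carries at most $d_2-d_1+4$ intersection points, then every
arrangement joined to $\cala$ by a family with constant intersection lattice is
free. This establishes the isotopy form of Terao's conjecture in the first case
beyond a bound of Abe, and in particular whenever some line carries at most four
points.

The proof rests on a lower bound for the degree of a logarithmic vector field,
which improves with each infinitesimal modulus of the points on a line. We obtain
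it by gluing local lifts of the vector field into a residue relation, and then
applying Thurston's contraction argument. For an arbitrary lattice, it follows that
a nonfree limit of free realizations is a critical point of the cross-ratio map of
every line.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
Let $\cala$ be an arrangement of $n$ lines in $\PP^2=\PP^2_\CC$, and let
$S=\CC[x,y,z]$. The polynomial vector fields tangent to the corresponding planes in
$\CC^3$ form the graded $S$--module $D(\cala)$ of \emph{logarithmic vector fields}.
One calls $\cala$ \emph{free} with \emph{exponents} $(1,d_1,d_2)$ if this module has
a basis consisting of the Euler vector field and two homogeneous vector fields of
degrees $d_1\leq d_2$. The exponents of a free arrangement can be read from its
intersection lattice, and Terao's conjecture (\cite[Conjecture 4.138]{OT}) predicts
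that, over a fixed field, the same is true of freeness itself.

Over $\CC$ the conjecture is open. It is known for at most $14$ lines by \cite{BK},
and recent work has raised this number to $20$ (\cite{AS,MSS,Twenty}). Over
$\FF_{121}$ it is false, by an example of Tsujie \cite{Tsujie}.

Two arrangements are \emph{lattice isotopic} if they are joined by a continuous
family in which the intersection lattice does not change. They then have the same
embedded topological type (\cite{Randell}). Yuzvinsky \cite{Yuzvinsky} proved that
freeness is an open condition in such a family, but it is not known to be a closed
one. Closely related invariants do jump: Anghel, Anghel and Stan \cite{AAS} found a
lattice isotopy of $21$ lines along which the generic splitting type of the
logarithmic bundle changes. We study the following part of Terao's conjecture:
\begin{center}
\emph{Is an arrangement that is lattice isotopic to a free one again free?}
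\end{center}

A standard approach is to restrict to a line $H\in\cala$. Let $n_H$ be the number of
intersection points on $H$. By a criterion of Yoshinaga \cite{Yoshinaga}, freeness is
determined by the lattice together with the position of these $n_H$ points. The position
is irrelevant unless $H$ is \emph{balanced}, a numerical condition that we recall in
Definition \ref{def:balanced}. For a balanced line, a theorem of Abe \cite{Abe} gives
\begin{equation}
\label{eqn:abe}
2\,r(\cala)\geq n+1-n_H ,
\end{equation}
where $r(\cala)$ is the least degree of a logarithmic vector field that is not a
multiple of the Euler field. This implies Terao's conjecture for the lattices with
$n_H\leq d_2-d_1+3$. The argument stops there: when $n_H=d_2-d_1+4$, there are nonfree
arrangements with a balanced line and the characteristic polynomial of a free
arrangement (Example \ref{ex:h3}).

We show that \eqref{eqn:abe} improves as soon as the points on $H$ can move. If
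$\rho_H$ is the number of independent ways in which their cross-ratios vary under
first-order deformations of $\cala$ that preserve the lattice, then
\begin{equation}
\label{eqn:new}
2\,r(\cala)\geq n+1-n_H+\rho_H .
\end{equation}
What matters for our question is that \eqref{eqn:new} holds for every member of a
family, not only for a general one. It gives a positive answer whenever
$n_H\leq d_2-d_1+4$ for some line $H$, with no bound on the number of lines. We do not
answer the question for all lattices, and our method does not compare realizations of a
lattice that are not isotopic.

\medskip
The paper is organized as follows. In \S\ref{sec:background} we collect the facts we need
about free arrangements, and define $\rho_H$.

A logarithmic vector field need not lift to a deformation of the arrangement, but it does
lift near each point. In \S\ref{sec:lifting} we glue the determinants formed from these local
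lifts, and obtain linear relations among the velocities of the points on $H$. We then
prove that the relations are independent. For this we use the argument with push-forwards of
quadratic differentials that underlies Thurston's rigidity theorem (\cite{DH}), in
the infinitesimal form developed by Epstein \cite{Epstein}. The rational map to which we
apply it is the usual one attached to a homogeneous vector field in two variables (see,
e.g., \cite{BM}).

\S\ref{sec:main} contains the main results. Theorem \ref{thm:bound} is the inequality
\eqref{eqn:new}, Theorem \ref{thm:limit} restricts the nonfree limits of free arrangements
for an arbitrary lattice, and Theorem \ref{thm:isotopy} is the statement about isotopies.
Finally, \S\ref{sec:examples} gives examples, which show in particular that the constant
in \eqref{eqn:new} is sharp.

\section{Free arrangements and their deformations}
\label{sec:background}

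\begin{sit}
Throughout, $\cala$ consists of $n\geq 2$ distinct lines in $\PP^2$, and $N=n-1$. For
$L\in\cala$ we write $\alpha_L\in S$ for a defining linear form, so that $D(\cala)$ consists of
the derivations $\theta$ of $S$ with $\theta(\alpha_L)\in\alpha_LS$ for all $L$. The degree of a
derivation is the degree of its coefficients. If $\mu_p$ denotes the number of lines through an
intersection point $p$, the \emph{reduced characteristic polynomial} of $\cala$ is
\[
\chi_0(t)=t^2-Nt+b(\cala),\qquad\text{where}\quad b(\cala)=\sum_p(\mu_p-1)-N .
\]
It depends only on the intersection lattice.
\end{sit}

\subsection*{Restriction to a line}

\begin{sit}
\label{sit:coords}
Fix $H\in\cala$, and let $p_1,\ldots,p_k$ be the intersection points on $H$, so that $k=n_H$.
Let $\cala_i$ be the set of lines of $\cala$ other than $H$ that pass through $p_i$, and put
$m_i=|\cala_i|$. Then $\sum_i m_i=N$. Choose coordinates in which $H=\{z=0\}$ and
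$p_i=(1:c_i:0)$ with $c_i\in\CC$. We may then take
\[
\alpha_L=y-c_ix-b_Lz\qquad\text{for } L\in\cala_i .
\]
Put $F_i=\prod_{L\in\cala_i}\alpha_L$, and identify the derivation $P\partial_x+Q\partial_y$ with
the pair $(P,Q)$. With $\theta_E$ the Euler vector field, we have $D(\cala)=S\theta_E\oplus M$, where
\[
M=\{\theta\in D(\cala):\theta(z)=0\}
 =\{(P,Q)\in S^2: Q-c_iP\in F_iS\text{ for all } i\}.
\]
Thus $\cala$ is free if and only if $M$ is, and $r(\cala)$ is the least degree of a nonzero element of $M$.

The module of the \emph{Ziegler restriction} of $\cala$ to $H$ is
\[
M_H=\{(P,Q)\in\CC[x,y]^2:(y-c_ix)^{m_i}\text{ divides } Q-c_iP\text{ for all } i\}.
\]
It is free of rank $2$, and the degrees $e_1\leq e_2$ of a homogeneous basis satisfy $e_1+e_2=N$.
These degrees depend only on the multiplicities $m_i$ and on the projective equivalence class of
$(p_1,\ldots,p_k)$.
\end{sit}

\begin{sit}
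\label{sit:facts}
We use the following known results; see also the survey \cite{Yoshinaga-survey}.
\begin{enumerate}[\rm(a)]
\item\label{fact:terao}
If $\cala$ is free with exponents $(1,d_1,d_2)$, then $\chi_0(t)=(t-d_1)(t-d_2)$
(Terao's factorization theorem, \cite[Theorem 4.137]{OT}).
\item\label{fact:yoshinaga}
The arrangement $\cala$ is free if and only if $b(\cala)=e_1e_2$ (\cite{Yoshinaga}).
\item\label{fact:unbalanced}
If $m_i\geq N/2$ for some $i$, then $(e_1,e_2)=(N-m_i,m_i)$. If $k\geq N/2+1$, then
$(e_1,e_2)=(N-k+1,k-1)$ (\cite{WY,Yoshinaga-survey}).
\item\label{fact:chern}
The sheaf $\cale$ on $\PP^2$ associated with $M$ is a vector bundle of rank $2$ with
$c_1(\cale)=-N$ and $c_2(\cale)=b(\cala)$ (\cite{MS}). As $M$ is reflexive, $M_j=H^0(\cale(j))$
for all $j$.
\item\label{fact:open}
Among the arrangements with a given lattice, the free ones form an open set (\cite{Yuzvinsky}).
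\end{enumerate}
\end{sit}

\begin{defn}
\label{def:balanced}
The line $H$ is \emph{balanced} if $k<N/2+1$ and $m_i<N/2$ for all $i$.
\end{defn}

This is a condition on the lattice, and it forces $k\geq 3$. If $\cala$ has a line that is not
balanced, then by \ref{sit:facts}\eqref{fact:yoshinaga} and \eqref{fact:unbalanced} either all
realizations of its lattice are free, or none is.

The next lemma is standard.

\begin{lemma}
\label{lem:numerical}
Suppose that $\chi_0(t)=(t-d_1)(t-d_2)$ with integers $d_1\leq d_2$. If $r(\cala)\geq d_1$, then
$\cala$ is free.
\end{lemma}
\begin{proof}
Let $r=r(\cala)$. Since $\cale^\vee\cong\cale(N)$, the space $H^2(\cale(d_2))$ is dual to
$H^0(\cale(d_1-3))=0$. The bundle $\cale(d_2)$ has the Chern classes of $\calo(d_2-d_1)\oplus\calo$,
and hence positive Euler characteristic. It therefore has a nonzero section, so $d_1\leq r\leq d_2$.

By the minimality of $r$, a nonzero section of $\cale(r)$ has a finite zero scheme. Its length is
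$c_2(\cale(r))=(r-d_1)(r-d_2)\leq 0$, so the section vanishes nowhere. Thus $\cale$ is an extension of
line bundles on $\PP^2$. Such an extension splits, and $M$ is free.
\end{proof}

\subsection*{Deformations}

\begin{sit}
Number the lines of $\cala$. The \emph{realization space} $\calr(\cala)$ is the set of $n$--tuples of
distinct lines in which the same triples are concurrent as in $\cala$. It is a quasi-projective algebraic
set, and we give it the Euclidean topology. The arrangements lattice isotopic to $\cala$ are those in
the connected component of $\cala$.
\end{sit}

\begin{sit}
\label{sit:firstorder}
Keep the coordinates of \ref{sit:coords}, and let $\CC[\ve]$ be the ring of dual numbers. To a vector
$(\dot c,\dot b)\in\CC^k\times\CC^N$ we attach the forms
\[
\dot\alpha_L=-\dot c_ix-\dot b_Lz,\qquad \alpha_L^\ve=\alpha_L+\ve\dot\alpha_L
\qquad (L\in\cala_i).
\]
We call $(\dot c,\dot b)$ a \emph{first-order deformation} of $\cala$ if
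\begin{equation}
\label{eqn:concurrent}
\det(\alpha^\ve_L,\alpha^\ve_{L'},\alpha^\ve_{L''})=0\quad\text{in }\CC[\ve]
\end{equation}
whenever $L,L',L''$ pass through a common point outside $H$. The incidences on $H$ are preserved
automatically. The first-order deformations form a vector space, and we denote its image under
$(\dot c,\dot b)\mapsto\dot c$ by $V_H\subseteq\CC^k$.

Infinitesimal linear substitutions in $x$ and $y$ show that $V_H$ contains
\[
V_0=\{(u(c_1),\ldots,u(c_k)):u\in\CC[s],\ \deg u\leq 2\}.
\]
\end{sit}

\begin{defn}
If $k\geq 3$, the \emph{number of infinitesimal moduli} of $\cala$ on $H$ is
$\rho_H=\dim V_H/V_0=\dim V_H-3$.
\end{defn}

Thus $0\leq\rho_H\leq k-3$. In other terms, give $\calr(\cala)$ the scheme structure defined by the
determinants of the concurrent triples. The points on $H$ define a \emph{cross-ratio map}
$\pi_H:\calr(\cala)\to\calm_{0,k}$ to the moduli space of $k$ ordered points on $\PP^1$, and $\rho_H$ is
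the rank of its differential on the Zariski tangent space at $\cala$.

A map whose differential vanishes at one point need not be constant near that point. For $\pi_H$,
however, this is true, because the incidence equations become linear once the slopes are fixed.

\begin{lemma}
\label{lem:constant}
If $k\geq 3$ and $\rho_H=0$, then $\pi_H$ is constant on a neighborhood of $\cala$ in $\calr(\cala)$.
\end{lemma}
\begin{proof}
Let $X\subseteq\CC^{k-3}\times\CC^N$ be the closed subscheme on which $H$ and the first three slopes are
those of $\cala$, the remaining slopes and all intercepts are the coordinates, and
$\det(\alpha_L,\alpha_{L'},\alpha_{L''})=0$ for the triples in \eqref{eqn:concurrent}. Every realization
close to $\cala$ is projectively equivalent to a point of $X$ close to $\cala$. Let $X_0\subseteq X$ be the
subscheme on which all slopes are those of $\cala$. The determinants are linear in the intercepts, so $X_0$
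is a linear space, say of dimension $\delta$.

The Zariski tangent space of $X$ at $\cala$ consists of the first-order deformations with
$\dot c_1=\dot c_2=\dot c_3=0$. As $V_H=V_0$, each of these has $\dot c=0$, and so is tangent to $X_0$.
Hence the local ring of $X$ at $\cala$ has embedding dimension $\delta$. Its dimension is at least
$\delta$, because it surjects onto the local ring of $X_0$. It is therefore regular of dimension $\delta$,
in particular a domain, and the surjection is an isomorphism. Thus $X=X_0$ near $\cala$.
\end{proof}

\section{Lifting vector fields}
\label{sec:lifting}

\begin{sit}
\label{sit:setup}
Let $\theta=(P,Q)\in M$ be homogeneous of degree $r$, and write $Q-c_iP=G_iF_i$. For any
$\eta=(\dot P,\dot Q)\in S^2$ and any line $L\neq H$ of $\cala$, we have
\begin{equation}
\label{eqn:det}
\det(\theta,\eta)=P\dot Q-Q\dot P=P\,\eta(\alpha_L)-\dot P\,\theta(\alpha_L).
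\end{equation}
Fix a first-order deformation of $\cala$. Given $\calb\subseteq\cala\setminus\{H\}$, a \emph{lift of
$\theta$ along $\calb$} is an $\eta\in S^2$, homogeneous of degree $r$, such that
\[
(\theta+\ve\eta)(\alpha^\ve_L)\in\alpha^\ve_L\,S[\ve]\qquad\text{for all } L\in\calb .
\]
\end{sit}

\subsection*{A residue relation}
We first lift $\theta$ along the lines through a single point.

\begin{lemma}
\label{lem:local}
In the situation of \ref{sit:setup}, the following hold.
\begin{enumerate}[\rm(i)]
\item\label{local:infinity}
Define $\dot F_i$ by $\prod_{L\in\cala_i}\alpha_L^\ve=F_i+\ve\dot F_i$. Then
$\eta_i=(0,\ \dot c_iP+G_i\dot F_i)$ is a lift of $\theta$ along $\cala_i$.
\item\label{local:affine}
If $p\notin H$ is an intersection point, then $\theta$ has a lift along the set $\calb$ of lines of
$\cala$ through $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $L\in\cala_i$ we compute
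\[
(\theta+\ve\eta_i)(\alpha_L^\ve)
=Q+\ve(\dot c_iP+G_i\dot F_i)-(c_i+\ve\dot c_i)P=G_i(F_i+\ve\dot F_i),
\]
which is divisible by $\alpha^\ve_L$. This proves \eqref{local:infinity}.

For \eqref{local:affine}, note that the lines of $\calb$ have distinct slopes. Two of the forms
$\alpha_L^\ve$, $L\in\calb$, therefore have a unique common zero $(x_0:y_0:1)$ with $x_0,y_0\in\CC[\ve]$,
and by \eqref{eqn:concurrent} the others vanish there too. Choose $L_0\in\calb$, say $L_0\in\cala_j$, and put
\[
\theta_1^\ve=(x-x_0z,\ y-y_0z),\qquad
\theta_2^\ve=\Bigl(\prod_{L\in\calb\setminus\{L_0\}}\alpha^\ve_L\Bigr)\cdot(1,\ c_j+\ve\dot c_j).
\]
Both derivations send each $\alpha^\ve_L$, $L\in\calb$, to a multiple of itself. Let $\theta_1,\theta_2$ be
their reductions modulo $\ve$. Then $\det(\theta_1,\theta_2)=-\prod_{L\in\calb}\alpha_L$, and by
\eqref{eqn:det} this product divides $\det(\theta,\theta_1)$ and $\det(\theta,\theta_2)$. Cramer's rule
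gives $\theta=a_1\theta_1+a_2\theta_2$ with homogeneous $a_1,a_2\in S$. The coefficient of $\ve$ in
$a_1\theta_1^\ve+a_2\theta_2^\ve$ is the required lift.
\end{proof}

These lifts need not patch together. Their determinants with $\theta$, however, agree on the lines of
the arrangement.

\begin{lemma}
\label{lem:glue}
There is a form $w\in S$ of degree $2r$ such that, for all $i$,
\[
w\equiv P\,(\dot c_iP+G_i\dot F_i)\pmod{F_i}.
\]
\end{lemma}
\begin{proof}
For $L\neq H$, write $\theta(\alpha_L)=\lambda_L\alpha_L$ and put
\[
w_L=P\cdot\bigl(\lambda_L\dot\alpha_L-\theta(\dot\alpha_L)\bigr),
\]
a form of degree $2r$. Let $\eta$ be a lift of $\theta$ along a set containing $L$. Comparing coefficients
of $\ve$ gives $\eta(\alpha_L)\equiv\lambda_L\dot\alpha_L-\theta(\dot\alpha_L)$ modulo $\alpha_L$, and so
\eqref{eqn:det} yields
\begin{equation}
\label{eqn:wL}
\det(\theta,\eta)\equiv w_L\pmod{\alpha_L}.
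\end{equation}

Let $C$ be the reduced curve of degree $N$ formed by the lines other than $H$. Then $\calo_C(2r)$ is a
subsheaf of $\bigoplus_{L\neq H}\calo_L(2r)$, and the $w_L$ define a global section of the latter. For each
$p\in C$, Lemma \ref{lem:local} provides a lift along the components of $C$ through $p$: part
\eqref{local:infinity} applies if these lie in one $\cala_i$, and part \eqref{local:affine} otherwise. By
\eqref{eqn:wL}, our section lies in $\calo_C(2r)$ near every point, and hence globally. Since
$H^1(\calo_{\PP^2}(2r-N))=0$, it is the restriction of a form $w$ of degree $2r$.

By \eqref{eqn:wL} again, $w-\det(\theta,\eta_i)$ is divisible by $\alpha_L$ for each $L\in\cala_i$, and thus
by $F_i$.
\end{proof}

\begin{sit}
\label{sit:onH}
For the rest of this section we restrict to $H$. We substitute $(x,y,z)=(1,s,0)$, and keep the names
$P$, $Q$, $G_i$ for the resulting polynomials in $s$. Thus $P$ and $Q$ have degree at most $r$, and
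\begin{equation}
\label{eqn:contact}
Q-c_iP=G_i\cdot(s-c_i)^{m_i}.
\end{equation}
Put $f=\prod_i(s-c_i)^{m_i}$ and $W=PQ'-P'Q$. Then $\deg W\leq 2r-2$. As $W$ is unchanged when $Q$ is
replaced by $Q-c_iP$, we have
\begin{equation}
\label{eqn:wronskian}
W\equiv m_i\,P\,G_i\cdot(s-c_i)^{m_i-1}\pmod{(s-c_i)^{m_i}}.
\end{equation}
Assume that $g=N-2r$ is at least $2$. For $h\in\CC[s]$ of degree at most $g-2$, set
\[
u_i(h)=\Res_{s=c_i}\frac{hP^2}{f}\,ds,\qquad v_i(h)=\Res_{s=c_i}\frac{hW}{f}\,ds .
\]
These numbers do not depend on the deformation.
\end{sit}

\begin{proposition}
\label{prop:relation}
For every $\dot c\in V_H$ and every $h\in\CC[s]$ of degree at most $g-2$,
\[
\sum_{i=1}^k\bigl(u_i(h)-v_i(h)\bigr)\,\dot c_i=0 .
\]
\end{proposition}
\begin{proof}
Choose a first-order deformation $(\dot c,\dot b)$, and restrict the form $w$ of Lemma \ref{lem:glue} to $H$.
The restriction of $\dot F_i$ is $-m_i\dot c_i(s-c_i)^{m_i-1}$. Hence, by \eqref{eqn:wronskian},
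\[
w\equiv\dot c_i\,(P^2-W)\pmod{(s-c_i)^{m_i}},
\]
and the residue of $hw\,ds/f$ at $c_i$ is $(u_i(h)-v_i(h))\dot c_i$. This form has no other pole in $\CC$, and
it has none at infinity because $\deg(hw)\leq g-2+2r=N-2$. Now apply the residue theorem.
\end{proof}

\subsection*{Independence of the relations}
The numbers $v_i(h)$ are the polar coefficients of a quadratic differential, and we will see that the $u_i(h)$
are those of its push-forward under $Q/P$. Thurston's argument shows that the two differentials cannot
coincide. As our map need not be postcritically finite, and $P$ and $Q$ need not be coprime, we give the
argument in full.

\begin{proposition}
\label{prop:independent}
In the situation of \ref{sit:onH}, suppose that $H$ is balanced and that $P,Q\in\CC[s]$ are not both zero.
If $u_i(h)=v_i(h)$ for all $i$, then $h=0$.
\end{proposition}
\begin{proof}
First we check that $\vp=Q/P$ is a nonconstant map $\PP^1\to\PP^1$ other than the identity. Suppose that
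$(P,Q)=(aR,a'R)$ with constants $a,a'$ and a polynomial $R\neq0$. At most one $i$ has $a'-c_ia=0$, and for
every other $i$ the power $(s-c_i)^{m_i}$ divides $R$, by \eqref{eqn:contact}. Hence
$r\geq N-\max_i m_i>N/2$. Suppose instead that $Q=sP$. Then $P$ is nonzero of degree at most $r-1$ and is
divisible by $\prod_i(s-c_i)^{m_i-1}$, so that $r\geq N-k+1>N/2$. Both conclusions contradict $g\geq 2$. In
particular $W\neq0$, and $\vp'=W/P^2$.

Assume that $h\neq 0$, write $u_i$ and $v_i$ for $u_i(h)$ and $v_i(h)$, and let $q=hW/f$. This is a nonzero
rational function. By \eqref{eqn:wronskian} its poles are simple, and it is $O(s^{-4})$ at infinity since
$\deg(hW)\leq N-4$. Hence
\begin{equation}
\label{eqn:q}
q(s)=\sum_i\frac{v_i}{s-c_i},
\end{equation}
and $|q|$ is the density, with respect to Lebesgue measure on $\CC$, of a finite measure $\nu$ on $\PP^1$
that is positive on nonempty open sets.

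We claim that, for all but finitely many $t\in\CC$,
\begin{equation}
\label{eqn:pushforward}
\sum_{\vp(s)=t}\frac{q(s)}{\vp'(s)^2}=\sum_i\frac{u_i}{t-c_i}.
\end{equation}
Let $t$ be a regular value of $\vp$ that differs from $\vp(\infty)$ and from all $c_i$ and $\vp(c_i)$. The form
$\omega=hP^2\,ds/f=(q/\vp')\,ds$ has poles only at the $c_i$, as $\deg(hP^2)\leq N-2$. So the poles of
$\omega/(t-\vp)$ lie among the $c_i$ and the solutions of $\vp(s)=t$. At such a solution the residue is
$-q(s)/\vp'(s)^2$. Near $c_i$ we have
\[
\frac{\omega}{t-\vp}-\frac{\omega}{t-c_i}
=\frac{1}{(t-\vp)(t-c_i)}\cdot\frac{hP\,(Q-c_iP)}{f}\,ds ,
\]
and the right side is regular at $c_i$ by \eqref{eqn:contact}. The residue at $c_i$ is therefore $u_i/(t-c_i)$,
and \eqref{eqn:pushforward} follows from the residue theorem.

Since $u_i=v_i$ for all $i$, equations \eqref{eqn:q} and \eqref{eqn:pushforward} give
\[
|q(t)|\leq\sum_{\vp(s)=t}\frac{|q(s)|}{|\vp'(s)|^2}.
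\]
The right side is the density of the measure $\vp_*\nu$. Thus $\nu\leq\vp_*\nu$, and as the two measures have
the same finite mass, they are equal. That is, $\vp$ preserves $\nu$.

By \eqref{eqn:q}, some $v_i$ is nonzero. For this $i$, \eqref{eqn:wronskian} shows that $P(c_i)\neq0$, and then
\eqref{eqn:contact} shows that $\vp-c_i$ vanishes at $c_i$ to order at least $m_i$. So $c_i$ is a fixed point of
$\vp$. If $m_i\geq 2$, then $\vp'(c_i)=0$. If $m_i=1$, then $\omega$ has at most a simple pole at $c_i$, so
$v_i=\vp'(c_i)u_i$ and hence $\vp'(c_i)=1$. In either case there is a nonempty open set of points whose orbits
under $\vp$ converge to $c_i$. This is clear in the first case, and in the second it follows from the
Leau--Fatou flower theorem (\cite[\S10]{Milnor}), because $\vp$ is not the identity.

Choose a disc in this open set whose closure does not contain $c_i$. The disc has positive measure, and none of its
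points returns to it infinitely often. This contradicts the Poincar\'e recurrence theorem.
\end{proof}

\section{The Main Results}
\label{sec:main}

We can now prove the inequality of the introduction. It makes no assumption on the characteristic polynomial.

\begin{theorem}
\label{thm:bound}
Let $\cala$ be an arrangement of $n$ lines in $\PP^2_\CC$, and let $H\in\cala$ be a balanced line with $n_H$
intersection points and $\rho_H$ infinitesimal moduli. Then
\[
2\,r(\cala)\geq n+1-n_H+\rho_H .
\]
\end{theorem}
\begin{proof}
Let $r=r(\cala)$, $k=n_H$ and $g=N-2r$. The assertion is that $\rho_H\leq k-2-g$. If $g\leq 1$, this follows from
$\rho_H\leq k-3$, so assume that $g\geq 2$.

Choose a nonzero $\theta\in M$ of degree $r$. If $\theta$ were divisible by $z$, then $\theta/z$ would lie in $M$,
since $z$ is prime to each $F_i$. By the minimality of $r$, the restriction of $\theta$ to $H$ is therefore nonzero.
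By Proposition \ref{prop:independent}, the vectors $(u_i(h)-v_i(h))_i$ with $\deg h\leq g-2$ form a subspace of
$\CC^k$ of dimension $g-1$. By Proposition \ref{prop:relation}, this subspace annihilates $V_H$. Hence
$\rho_H+3=\dim V_H\leq k-(g-1)$.
\end{proof}

As a first consequence we obtain a criterion for freeness. With the term $\rho_H$ omitted, it is due to Abe
\cite{Abe}.

\begin{corollary}
\label{cor:criterion}
Suppose that $\chi_0(t)=(t-d_1)(t-d_2)$ with integers $d_1\leq d_2$. If $\cala$ has a balanced line $H$ with
\[
n_H-\rho_H\leq d_2-d_1+3,
\]
then $\cala$ is free. In particular, $\cala$ is free if the differential of $\pi_H$ at $\cala$ is surjective for
some balanced line $H$.
\end{corollary}
\begin{proof}
Since $n=d_1+d_2+1$, Theorem \ref{thm:bound} gives $2\,r(\cala)\geq 2d_1-1$. Hence $r(\cala)\geq d_1$, and
Lemma \ref{lem:numerical} applies. Surjectivity of the differential means that $n_H-\rho_H=3$.
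\end{proof}

Next we turn to families. The following result applies to every lattice.

\begin{theorem}
\label{thm:limit}
Let $\cala$ be a nonfree arrangement that is a limit in $\calr(\cala)$ of free arrangements with exponents
$(1,d_1,d_2)$, where $d_1\leq d_2$. Then every line $H\in\cala$ is balanced and satisfies
\[
1\leq\rho_H\leq n_H-(d_2-d_1)-4 .
\]
In particular, the differential at $\cala$ of each of the $n$ maps $\pi_H$ is neither zero nor surjective.
\end{theorem}
\begin{proof}
The lattice has both free and nonfree realizations, so every line is balanced, as noted after Definition
\ref{def:balanced}. By \ref{sit:facts}\eqref{fact:terao} we have $\chi_0(t)=(t-d_1)(t-d_2)$. As $\cala$ is not
free, Corollary \ref{cor:criterion} gives the upper bound on $\rho_H$.

Suppose that $\rho_H=0$. By Lemma \ref{lem:constant}, the degrees $(e_1,e_2)$ of the Ziegler restriction to $H$
are then constant on a neighborhood of $\cala$ in $\calr(\cala)$. By \ref{sit:facts}\eqref{fact:yoshinaga}, no
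arrangement in this neighborhood is free, contrary to the hypothesis.
\end{proof}

\begin{theorem}
\label{thm:isotopy}
Let $\cala$ be a free arrangement of lines in $\PP^2_\CC$ with exponents $(1,d_1,d_2)$, where $d_1\leq d_2$.
If some line $H\in\cala$ satisfies
\[
n_H\leq d_2-d_1+4,
\]
then the free arrangements form a union of connected components of $\calr(\cala)$. In particular, every
arrangement lattice isotopic to $\cala$ is free with the same exponents.
\end{theorem}
\begin{proof}
By \ref{sit:facts}\eqref{fact:terao}, all free members of $\calr(\cala)$ have exponents $(1,d_1,d_2)$. A nonfree
member in their closure would satisfy $1\leq\rho_H\leq 0$, by Theorem \ref{thm:limit}. So the free locus is closed,
and it is open by \ref{sit:facts}\eqref{fact:open}.
\end{proof}

\begin{corollary}
\label{cor:four}
If some line of a complex line arrangement $\cala$ carries at most four intersection points, then freeness is
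constant on each connected component of $\calr(\cala)$.
\end{corollary}
\begin{proof}
If $\calr(\cala)$ has a free member, then Theorem \ref{thm:isotopy} applies to that member. Otherwise there is
nothing to prove.
\end{proof}

Theorem \ref{thm:isotopy} leaves open the possibility of components that consist entirely of nonfree
arrangements. Such components are very special.

\begin{corollary}
\label{cor:components}
In the situation of Theorem \ref{thm:isotopy}, suppose that $\calr(\cala)$ has nonfree members. Then $\pi_H$ takes
only finitely many values on them, and the nonfree locus is the union of the corresponding fibers of $\pi_H$.
In a nonfree member, every cross-ratio of four intersection points on $H$ is an algebraic number.
\end{corollary}
\begin{proof}
The line $H$ is balanced. By Corollary \ref{cor:criterion}, each nonfree member has $\rho_H=0$, so $\pi_H$ is
locally constant on the nonfree locus by Lemma \ref{lem:constant}. This locus is a union of connected components of
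$\calr(\cala)$, of which there are finitely many. Hence $\pi_H$ takes finitely many values on it, and it is a union
of fibers by \ref{sit:facts}\eqref{fact:yoshinaga}. Finally, $\Aut(\CC)$ acts on $\calr(\cala)$ and preserves
freeness. Each of the cross-ratios in question thus has a finite orbit under $\Aut(\CC)$, and so is algebraic.
\end{proof}

\begin{remark}
We never show that a vector field of degree less than $N/2$ persists along a lattice isotopy, and this would be
false. In the family of $21$ lines in \cite[Theorem 1.1]{AAS}, the number $r(\cala)$ is $9$ for one member and $11$
for all others. Proposition \ref{prop:relation} uses only the local lifts of Lemma \ref{lem:local}, which always exist.
\end{remark}

\section{Examples}
\label{sec:examples}

\begin{example}
For $a\geq 1$, the arrangement defined by
\[
xyz\,(x^a-y^a)(y^a-z^a)(z^a-x^a)
\]
has $n=3a+3$ lines, and the vector field $x^{a+1}\partial_x+y^{a+1}\partial_y+z^{a+1}\partial_z$ shows that
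$r(\cala)\leq a+1$. The line $H=\{z=0\}$ has $n_H=a+2$ and multiplicities $(a+1,a+1,1,\ldots,1)$, so it is balanced.
Since $n+1-n_H=2a+2$, equality holds in Theorem \ref{thm:bound}, with $\rho_H=0$.
\end{example}

\begin{example}
\label{ex:h3}
The following arrangement also appears in \cite[\S9]{AS}. The reflection arrangement of type $H_3$ has $15$ lines and
exponents $(1,5,9)$, and each of its lines carries two double, two triple and two quintuple points. Choose three
mutually orthogonal mirrors $H,H',H''$. They meet pairwise in double points. Let $\cala$ be obtained by deleting $H'$
and $H''$.

Deleting a line that carries $j$ intersection points lowers $b$ by $j-1$. Hence $b(\cala)=45-5-4=36$ and
$\chi_0(t)=(t-6)^2$. In $\cala$ the line $H$ carries four points, with multiplicities $(4,4,2,2)$, so it is balanced and
$n_H=d_2-d_1+4$. But $\cala$ is not free, as it retains the vector field of degree $5$. Thus the constant $3$ in
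Corollary \ref{cor:criterion} cannot be raised, and in the range of Theorem \ref{thm:isotopy} freeness does not follow
from the factorization of $\chi_0$.
\end{example}

\begin{example}
Let $a\geq 2$, let $\tau\in\CC^*$ satisfy $\tau^j\neq1$ for $1\leq j\leq a$, and let $\cala_\tau$ be defined by
\[
xyz\,(y-x)(y-\tau x)\prod_{j=0}^{a-1}(x-\tau^jz)(y-\tau^jz).
\]
The lattice does not depend on $\tau$. The line $H=\{z=0\}$ is balanced, with multiplicities $(a+1,a+1,1,1)$ and
cross-ratio $\tau$, so $\rho_H=1$. Starting from the grid and adding the lines $y=x$ and $y=\tau x$, we find
\[
b(\cala_\tau)=(a+1)^2+(a+1)+(a+2)=(a+2)^2 .
\]
By Corollary \ref{cor:criterion} every $\cala_\tau$ is free, as one may also check by addition and deletion.

This family shows the mechanism behind Corollary \ref{cor:four}. When $\tau$ is a primitive $a$th root of unity, the
lines are still distinct, and the degrees of the Ziegler restriction jump, because $M_H$ contains
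$x^{a+1}\partial_x+y^{a+1}\partial_y$. The corollary says that the lattice must change at such a value. Indeed, the
line $y=\tau x$ then passes through the additional grid point $(\tau^{a-1}:1:1)$.
\end{example}

\begin{remark}
Proposition \ref{prop:relation} holds over any algebraically closed field, but the proof of Proposition
\ref{prop:independent} does not, and Theorem \ref{thm:bound} fails in positive characteristic. In Ziegler's example
\cite{Ziegler} of nine lines over $\FF_3$, every line is balanced with $n_H=4$, while the Frobenius vector field gives
$r(\cala)\leq 3$, and the bound leaves no room for moduli. For the $3p+1$ lines defined by
\[
z\,(x^p-xz^{p-1})(y^p-yz^{p-1})\bigl((x+y)^p-(x+y)z^{p-1}\bigr)
\]
in characteristic $p$, the line $H=\{z=0\}$ is balanced with $n_H=3$, and $2\,r(\cala)\leq 2p<n+1-n_H$. In both cases
the Frobenius vector field gives $\vp(s)=s^p$, so that $W=0$.
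\end{remark}

\end{document}
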